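\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\F{\mathcal F}
\def\Mp{\mathcal M^+}
\def\Mm{\mathcal M^-}
\def\C{\mathcal C}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Logistic equations with arbitrary sanctuary]{Fully nonlinear logistic equations with arbitrary sanctuary and their blow-up solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60; 35D40; 35P30; 35B44}
\keywords{Fully nonlinear elliptic equations; principal eigenvalue; logistic equation; large solutions; nonuniqueness}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the fully nonlinear equation $\F(x,D^2u)+\mu u=k(x)u^p$, $p>1$. For any bounded domain and any bounded measurable $k\geq0$, we give a necessary and sufficient condition for the existence of a positive solution. We describe the solutions at both ends of the existence range, allowing rough sanctuaries. The upper end leads to a boundary blow-up problem. In $C^2$ domains we prove that this problem has a unique solution whenever $k$ is comparable to a function of the distance to the boundary, monotone or not. We also show that uniqueness fails for some H\"older continuous weights, even for the Laplacian.
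\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and $p>1$. Let $k$ be a measurable function, not almost everywhere zero, with $0\leq k\leq k_1$. We look for solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{P}
\left\{\begin{array}{cl}
\F(x,D^2u)+\mu u=k(x)u^p & \mbox{in }\Omega\\
u>0 & \mbox{in }\Omega\\
u=0 & \mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\F$ is uniformly elliptic and positively homogeneous of degree one. In population dynamics $u$ is a stationary density, and
$$Z:=\{x\in\Omega: k(x)=0\}$$
is a sanctuary, where crowding does not limit growth.

For the Laplacian the problem goes back to Kazdan and Warner \cite{KW}. Smooth sanctuaries were studied by Ouyang \cite{Ou}, del Pino \cite{DP}, and Du and Huang \cite{DH}. For linear operators, nonsmooth sanctuaries were treated by Arrieta, Pardo and Rodr\'iguez-Bernal \cite{APR}, Daners and L\'opez-G\'omez \cite{DL}, and Daners and Zeaiter \cite{DZ}.

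The fully nonlinear theory is due to Birindelli, Galise and Leoni \cite{BGL}; see Galise and Kitano \cite{GK} for a nonlocal counterpart. In \cite{BGL}, $\Omega$ is of class $C^2$ and $k$ is continuous. Moreover, either $\inf k>0$, or $Z$ is the closure of a $C^2$ domain $\Omega_0\subset\subset\Omega$ and $k$ is bounded away from zero outside each neighbourhood of $Z$. The existence range is found in both cases. Under a further H\"older condition, the solutions are shown to converge outside $Z$, at the upper end of the range, to the minimal solution of a boundary blow-up problem. A maximal solution of that problem is also constructed, but whether the two coincide is not decided.

We keep throughout the hypotheses \eqref{F1}--\eqref{F3} of \cite{BGL} on the operator, which are recalled in Section 2. We remove the restrictions on $\Omega$ and $k$ from the existence theorem, and we address the question of uniqueness of the blow-up solution.

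For an open set $V\subset\Omega$, the principal eigenvalue in the sense of \cite{BNV} is
$$\lambda_1^+(V):=\sup\{\mu:\ \exists\,\psi\in C(V),\ \psi>0,\ \F(x,D^2\psi)+\mu\psi\leq0\mbox{ in }V\},$$
with $\lambda_1^+(\emptyset)=+\infty$. To the measurable set $Z$ we attach the number
$$\lambda^*(Z):=\sup\{\mu:\ \exists\,\psi\in C(\Omega),\ \exists\,C,\ \ 1\leq\psi\leq C,\ \F(x,D^2\psi)+\mu\psi\leq C\chi_{\Omega\setminus Z}\mbox{ in }\Omega\}.$$
The choice $\psi=1$ shows that $\lambda^*(Z)=+\infty$ if $|Z|=0$. We call $\Omega$ \emph{regular} if there is $b\in C(\overline\Omega)$ with $b>0$ and $\F(x,D^2b)\leq0$ in $\Omega$, and $b=0$ on $\partial\Omega$. For the Laplacian this is Wiener regularity. For every $\F$, a uniform exterior cone condition is sufficient.

Our first result requires no further assumption on the domain or on the weight.

\begin{theorem}\label{T1}
One has $\lambda_1^+(\Omega)<\lambda^*(Z)\leq+\infty$. Problem \eqref{P} has a solution if and only if $\Omega$ is regular and
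$$\lambda_1^+(\Omega)<\mu<\lambda^*(Z).$$
The solution $u_\mu$ is unique. If $\Omega$ is regular and $Z$ is closed in $\Omega$, as it is when $k$ is continuous, then
\begin{equation}\label{formula}
\lambda^*(Z)=\sup\{\lambda_1^+(V):\ V\mbox{ open},\ Z\subset V\subset\Omega\}.
\end{equation}
\end{theorem}

The next two theorems describe the ends of the range. We write $\phi_D$ for the principal eigenfunction of a domain $D$, normalized by $\sup\phi_D=1$.

\begin{theorem}\label{T2}
Let $\Omega$ be regular. As $\mu\downarrow\lambda_1^+(\Omega)$, one has $u_\mu\to0$ and $u_\mu/\|u_\mu\|_\infty\to\phi_\Omega$ uniformly in $\Omega$.
\end{theorem}

A set $E$ has \emph{positive upper density} at $x$ if $\limsup_{r\to0}|E\cap B_r(x)|/|B_r|>0$.

\begin{theorem}\label{T3}
Let $\Omega$ be regular.
\begin{enumerate}
\item Suppose that $\lambda^*(Z)<\infty$, and let $\Sigma$ be the set of points where $u_\mu\to+\infty$ as $\mu\uparrow\lambda^*(Z)$. Then $|\Sigma|>0$, and $\Sigma$ contains every point of $\Omega$ at which it has positive upper density. The divergence is uniform on compact subsets of $\Sigma$.
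\item Suppose that $Z=\Omega\cap\overline{\Omega_0}$ for a domain $\Omega_0\subset\Omega$, that $k$ is locally bounded away from zero in $\Omega\setminus Z$, and that
\begin{equation}\label{D}\tag{D}
\Omega_0\mbox{ and }\Omega\setminus Z\mbox{ have positive upper density at each point of }\Omega\cap\partial\Omega_0.
\end{equation}
Then $\lambda^*(Z)=\lambda_1^+(\Omega_0)$ and, as $\mu\uparrow\lambda_1^+(\Omega_0)$,
$$u_\mu\to+\infty\ \mbox{ locally uniformly in }Z,\qquad
\frac{u_\mu}{\|u_\mu\|_\infty}\to\phi_{\Omega_0}\chi_{\Omega_0}\ \mbox{ uniformly in }\Omega.$$
Moreover, $u_\mu$ converges locally uniformly in $\Omega\setminus Z$ to the minimal positive solution $\underline U$ of
\begin{equation}\label{limit}
\F(x,D^2U)+\lambda_1^+(\Omega_0)U=k(x)U^p\ \mbox{ in }\Omega\setminus Z,\qquad U=+\infty\ \mbox{ on }\Omega\cap\partial\Omega_0.
\end{equation}
If $\Omega_0\subset\subset\Omega$, then $\underline U=0$ on $\partial\Omega$.
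\end{enumerate}
\end{theorem}

These statements contain the three main theorems of \cite{BGL}. The H\"older condition is no longer needed, and the sanctuary may be Lipschitz or fractal and may touch $\partial\Omega$. We do not claim that \eqref{D} is necessary, but it cannot simply be omitted. Indeed, if $\F=\Delta$, $N\geq 2$, and $\Omega_0\subset\subset\Omega$ is a ball minus a small closed $(N-1)$-dimensional disc, then $\lambda^*(Z)$ is the eigenvalue of the whole ball, which is smaller than $\lambda_1^+(\Omega_0)$.

We now turn to the blow-up problem. Let $G\subset\Omega$ be a $C^2$ domain, let $\Gamma$ be a nonempty union of components of $\partial G$, and set $d=\dist(\cdot,\Gamma)$. For $\mu\in\R$ and $k\in L^\infty(G)$ locally bounded away from zero in $G$, consider
\begin{equation}\label{B}
\left\{\begin{array}{cl}
\F(x,D^2U)+\mu U=k(x)U^p,\quad U>0 & \mbox{in }G\\
U=0 & \mbox{on }\partial G\setminus\Gamma\\
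U=+\infty & \mbox{on }\Gamma.
\end{array}\right.
\end{equation}
This covers the problem in \cite{BGL}, with $G$ a component of $\Omega\setminus\overline{\Omega_0}$, and the classical problem of large solutions, with $\Gamma=\partial G$.

For the Laplacian, uniqueness is known when $k$ behaves like a power of $d$ \cite{DH,GLS}, or like a monotone function of $d$ with suitable regular behaviour \cite{CR,LG}. L\'opez-G\'omez, Maire and V\'eron \cite{LMV} prove it when $k$ decreases towards the boundary along locally fixed directions and local barriers exist, and they single out the characterization of uniqueness as a challenging problem. The following theorem needs no monotonicity and no information on the rate at which $k$ vanishes.

\begin{theorem}\label{T4}
Suppose that for each component of $\Gamma$ there are a continuous function $f:(0,\infty)\to(0,\infty)$ and a constant $C$ such that, near that component,
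\begin{equation}\label{U}\tag{U}
C^{-1}f(d(x))\leq k(x)\leq Cf(d(x)).
\end{equation}
Then, for every $\mu\in\R$, problem \eqref{B} has exactly one solution.
\end{theorem}

In particular, uniqueness holds for all continuous weights if $N=1$, and for all continuous radial weights in a ball or an annulus. For general weights it is false.

\begin{theorem}\label{T5}
Let $N\geq2$. For all $\F$, $G$, $\Gamma$, $p$, $\mu$ as above and every $\gamma>0$, there exist $\gamma'>\gamma$ and a H\"older continuous function $k$ on $\overline G$, positive outside $\Gamma$, such that
$$d^{\gamma'}\leq k\leq d^{\gamma}\quad\mbox{near }\Gamma$$
and \eqref{B} has a continuum of solutions. If $\F=\Delta$ and $\gamma>(p-1)(N-1)-2$, then any $\gamma'>\gamma$ can be prescribed.
\end{theorem}

Thus the minimal and maximal solutions of \cite{BGL} can differ for weights satisfying all the hypotheses of that paper. Also, \eqref{U} cannot be weakened by allowing an arbitrarily small power of $d$ to be lost. To our knowledge, Theorems \ref{T4} and \ref{T5} are new even for the Laplacian.

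Theorems \ref{T1}--\ref{T3} rest on the Alexandrov--Bakelman--Pucci and weak Harnack inequalities, which see only the measure of sets. These replace the barriers and boundary gradient estimates used in \cite{BGL}. The main point in Theorem \ref{T4} is Lemma \ref{key}, on ordinary differential equations. It compares all solutions with one profile, although this profile may have no regular asymptotics.

Section 2 collects the tools. In Section 3 we determine the existence range, in Section 4 we prove the asymptotic results and \eqref{formula}, and in Section 5 we study \eqref{B}.

\section{Comparison principles and preliminaries}

\subsection{Hypotheses and notations}
Let $\mathcal S_N$ be the space of symmetric $N\times N$ matrices. We assume that $\F\in C(\Omega\times\mathcal S_N)$ and that, for some $0<\lambda\leq\Lambda$ and some modulus $\omega$,
\begin{gather}
\lambda\tr P\leq\F(x,X+P)-\F(x,X)\leq\Lambda\tr P\quad\mbox{for }P\geq0,\label{F1}\tag{F1}\\
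\F(x,tX)=t\F(x,X)\quad\mbox{for }t\geq0,\label{F2}\tag{F2}\\
\F(x,X)-\F(y,Y)\leq\omega(\alpha|x-y|^2+|x-y|),\label{F3}\tag{F3}
\end{gather}
the last whenever $\alpha>0$ and
$$-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
The Pucci operators $\Mp$ and $\Mm$ are the supremum and the infimum of $\tr(AX)$ over $\lambda I\leq A\leq\Lambda I$. Thus $\Mm(Y)\leq\F(x,X+Y)-\F(x,X)\leq\Mp(Y)$.

Solutions, subsolutions and supersolutions are continuous functions, and the inequalities are meant in the $L^N$-viscosity sense of \cite{CCKS}, with test functions in $W^{2,N}_{\rm loc}$. This agrees with the usual viscosity notion when the data are continuous, and with the almost everywhere notion for functions in $W^{2,N}_{\rm loc}$. Such functions can be added to viscosity sub- and supersolutions using the last inequality. By \eqref{F2}, if $v\geq0$ is a supersolution of the logistic equation, so is $tv$ for $t\geq1$; if $v$ is a subsolution, so is $tv$ for $0\leq t\leq1$.

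Fix a ball $B^*\supset\supset\Omega$. We use the following facts from \cite{CC,CCKS,CKLS}.

\smallskip\noindent{\bf (T1)} \emph{ABP estimate.} There is $C_0$ such that, if $D\subset B^*$ is open, $\limsup_{x\to\partial D}w\leq0$, and $\Mp(D^2w)\geq-f$ in $\{w>0\}$, then $w\leq C_0\|f^+\|_{L^N(\{w>0\})}$.

\smallskip\noindent{\bf (T2)} \emph{Weak Harnack inequality.} There are $p_0,C>0$ such that, if $w\geq0$ and $\Mm(D^2w)\leq A$ in $B_{2r}$ for a constant $A\geq0$, then
$$\Big(\frac1{|B_r|}\int_{B_r}w^{p_0}\Big)^{1/p_0}\leq C\big(\inf_{B_r}w+Ar^2\big).$$
Also, if $w\geq0$ and $\Mm(D^2w)\leq Aw$ in a domain, then $w>0$ or $w\equiv0$.

\smallskip\noindent{\bf (T3)} \emph{Compactness.} Solutions of $\F(x,D^2u_j)=f_j$, with $u_j$ and $f_j$ locally uniformly bounded, are locally equicontinuous. Viscosity inequalities are preserved when $u_j$ converges locally uniformly and $f_j$ converges in $L^N_{\rm loc}$.

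\smallskip\noindent{\bf (T4)} \emph{Dirichlet problem.} In a $C^2$ domain, $\F(x,D^2u)-cu=f$, with $c\geq0$ and $f\in L^\infty$, is solvable for all continuous boundary data. For the Pucci operators the solution is in $W^{2,N}_{\rm loc}$.

\smallskip
For a measurable $E\subset\Omega$, let $h_E$ solve $\Mp(D^2h_E)=-\chi_E$ in $B^*$ with zero boundary values. Then
\begin{equation}\label{hE}
0\leq h_E\leq C_0|E|^{1/N}.
\end{equation}
Given $\mu\geq0$ and an open set $V\subset\Omega$, take a compact $K\subset V$ with $(2\mu+1)C_0|V\setminus K|^{1/N}\leq1$. The function $w=1+(2\mu+1)h_{V\setminus K}$ then satisfies
\begin{equation}\label{w}
1\leq w\leq2,\qquad\Mp(D^2w)+\mu w\leq(2\mu+1)\chi_K-1\quad\mbox{in }V.
\end{equation}

\subsection{Principal eigenvalues}
If $D\subset\subset\Omega$ is a $C^2$ domain, then $\lambda_1^+(D)$ is finite and has a positive eigenfunction $\phi_D\in C(\overline D)$ vanishing on $\partial D$; see \cite{BD,QS} and \cite[Section 2.2]{BGL}. For other domains we argue by exhaustion, as in \cite{BNV}.

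\begin{lemma}\label{eig}
Let $D\subset\Omega$ be a domain, and let $D_j\subset\subset D$ be smooth domains increasing to $D$. Then $\lambda_1^+(D_j)\downarrow\lambda_1^+(D)>0$, and there is $\phi_D>0$ with $\sup\phi_D=1$ and $\F(x,D^2\phi_D)+\lambda_1^+(D)\phi_D=0$ in $D$.
\end{lemma}
\begin{proof}
The function $R^2-|x|^2$, with $R$ large, shows that $\lambda_1^+(D)>0$. The numbers $\lambda_1^+(D_j)$ decrease to some $\ell\geq\lambda_1^+(D)$. Take a compact $K\subset D$ with $C_0\lambda_1^+(D_1)|D\setminus K|^{1/N}\leq1/2$. For large $j$, (T1) applied to $\phi_{D_j}-\max_K\phi_{D_j}$ gives $\max_K\phi_{D_j}\geq1/2$. By (T3) and (T2), a subsequence converges to a bounded positive solution of $\F(x,D^2\phi)+\ell\phi=0$. Hence $\ell\leq\lambda_1^+(D)$.
\end{proof}

In the settings of Theorems \ref{T2} and \ref{T3}(2), the proofs will show that $\phi_\Omega$ and $\phi_{\Omega_0}$ vanish on the boundary and do not depend on the choices made here.

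\subsection{Comparison principles}
\begin{lemma}\label{diff}
If $\F(x,D^2u)\geq f$ and $\F(x,D^2v)\leq g$, with $f,g\in L^\infty_{\rm loc}$, then $\Mp(D^2(u-v))\geq f-g$.
\end{lemma}
\begin{proof}
For continuous $f,g$ this is proved in \cite[Section 2.3]{BGL}. In general, work in a small ball and take bounded continuous $f_j\to f$, $g_j\to g$ in $L^N$. Solve $\Mm(D^2a_j)=f_j-f$ and $\Mp(D^2b_j)=g_j-g$ with zero boundary values. Then $\F(x,D^2(u+a_j))\geq f_j$ and $\F(x,D^2(v+b_j))\leq g_j$. Since $a_j,b_j\to0$ uniformly by (T1), the continuous case and (T3) give the result.
\end{proof}

With this lemma, the usual monotone iteration (see \cite[Section 3]{BGL}) yields the following.

\smallskip\noindent{\bf (T5)} Let $0\leq\underline w\leq\overline w$ be a bounded subsolution and a bounded supersolution of the logistic equation in a $C^2$ domain. For any continuous boundary data lying between their boundary limits, there is a solution with these data between $\underline w$ and $\overline w$.

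\smallskip
The next proof is the sweeping argument of \cite{BNV,BGL}.

\begin{proposition}\label{comp}
Let $D\subset\Omega$ be a domain and $0\leq\kappa\in L^\infty(D)$. Let $u\geq0$ be a subsolution and $v>0$ a supersolution of $\F(x,D^2u)+\mu u=\kappa u^p$ in $D$, with $\limsup_{x\to\partial D}(u-v)\leq0$. Then either $u\leq v$, or $\kappa=0$ a.e.\ and $u=tv$ for some $t>1$.
\end{proposition}
\begin{proof}
Take a compact $K\subset D$ with $C_0|\mu||D\setminus K|^{1/N}<1$, and let $t=\max\{1,\max_Ku/v\}$. The function $w=u-tv$ satisfies
\begin{equation}\label{sweep}
\Mp(D^2w)+\mu w\geq\kappa(u^p-tv^p)\geq\kappa(u^p-(tv)^p).
\end{equation}
The right-hand side is nonnegative in $\{w>0\}\subset D\setminus K$, so $w\leq0$ by (T1). If $t=1$ we are done. If $t>1$, then $w$ vanishes somewhere in $K$, and \eqref{sweep} gives $\Mm(-D^2w)\leq C(-w)$ locally. Hence $w\equiv0$ by (T2). Now \eqref{sweep} reads $0\geq\kappa(t^p-t)v^p$, so $\kappa=0$ a.e.
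\end{proof}

\begin{lemma}\label{bdry}
Let $\bar\mu\geq0$, and let $D\subset\Omega$ be open, with $\partial D\cap\Omega$ compact and $2C_0\bar\mu|D|^{1/N}\leq1$. Let $0\leq w\in C(\overline D)$ satisfy $\F(x,D^2w)+\bar\mu w\geq0$ in $D$, $w=0$ on $\partial D\cap\partial\Omega$, and $w\leq A$ on $\partial D\cap\Omega$. Then $w\leq2A$. If $\Omega$ is regular, then $w\leq A\rho$, where $\rho$ does not depend on $w$ or $A$, and $\rho(x)\to0$ as $x\to\partial\Omega$.
\end{lemma}
\begin{proof}
By (T1), $\sup w-A\leq\frac12\sup w$. Let $b$ be as in the definition of regularity, and let $K\subset\Omega$ be any compact set containing $\partial D\cap\Omega$. Lemma \ref{diff} and (T1), applied to $w-2Ab/\min_Kb$, give
$$w\leq2A\Big(\frac{b}{\min_Kb}+C_0\bar\mu|\Omega\setminus K|^{1/N}\Big).$$
Take the infimum over $K$.
\end{proof}

Finally we recall the Keller--Osserman estimate. If $u\geq0$ is a subsolution of the logistic equation near $\overline{B_r(x_0)}$, where $r\leq1$, $\mu\leq\bar\mu$, and $k\geq k_0>0$ in the ball, then
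\begin{equation}\label{KO}
u(x_0)\leq C(k_0r^2)^{-1/(p-1)},\qquad C=C(N,\Lambda,p,\bar\mu).
\end{equation}
Indeed, for large $C$ the right-hand side multiplied by $(1-|x-x_0|^2/r^2)^{-2/(p-1)}$ is a supersolution, and Proposition \ref{comp} applies.

\section{Existence and nonexistence of solutions}

We start with a strict monotonicity property, which will exclude the upper endpoint.

\begin{lemma}\label{strict}
Let $\mu>0$, and let $u>0$ be bounded, with $\F(x,D^2u)+\mu u\leq C\chi_{\Omega\setminus Z}$ in $\Omega$. Then $\mu<\lambda^*(Z)$.
\end{lemma}
\begin{proof}
Take $K$ and $w$ as in \eqref{w}, with $V=\Omega$. Choose a smooth domain $D$ with $K\subset D\subset\subset\Omega$ and $|D\setminus Z|>0$. Let $g$ solve $\Mm(D^2g)=-\chi_{D\setminus Z}$ in $D$ with zero boundary values, and extend it by zero. By (T1) and (T2), $g>0$ in $D$. Fix $\eta>0$ with $\eta g\leq u$. Then
$$\F(x,D^2(u-\eta g))+\mu(u-\eta g)\leq(C+\eta)\chi_{\Omega\setminus Z}-\eta\mu g\quad\mbox{in }\Omega.$$
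This holds also at points of $\partial D$, where any function touching $u-\eta g$ from below touches $u$ from below.

Choose $\eta'>0$ with $\eta'(2\mu+1)\leq\eta\mu\min_Kg$, and set $\psi=u-\eta g+\eta'w$. Then $\psi$ is bounded, $\psi\geq\eta'$, and
$$\F(x,D^2\psi)+\mu\psi\leq(C+\eta)\chi_{\Omega\setminus Z}-\eta'.$$
The function $\psi/\eta'$ shows that $\lambda^*(Z)\geq\mu+\eta'/\sup\psi$.
\end{proof}

\begin{proposition}\label{nec}
If \eqref{P} has a solution $u$, then $\Omega$ is regular and $\lambda_1^+(\Omega)<\mu<\lambda^*(Z)$.
\end{proposition}
\begin{proof}
If $\mu\leq\lambda_1^+(\Omega)$, then $\ep\phi_\Omega$ is a positive supersolution for every $\ep>0$. Proposition \ref{comp} gives $u\leq\ep\phi_\Omega$ for all $\ep$, which is absurd. Hence $\mu>\lambda_1^+(\Omega)>0$, and Lemma \ref{strict} gives $\mu<\lambda^*(Z)$. Since $\F(x,D^2u)\leq0$ where $k_1u^{p-1}<\mu$, the function $b=\min\{u,\ep\}$, with $\ep$ small, shows that $\Omega$ is regular.
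\end{proof}

For existence we need a supersolution. As in the linear theory \cite{DL}, it will be a large multiple of a function bounded away from zero. The set where $k$ is small but positive is handled by \eqref{hE}.

\begin{lemma}\label{super}
If $\mu<\lambda^*(Z)$, the logistic equation has a bounded supersolution $\overline w\geq1$ in $\Omega$.
\end{lemma}
\begin{proof}
Take $\mu'>\mu$, $\psi$ and $C$ as in the definition of $\lambda^*(Z)$. The measure of $E_\ep=\{0<k<\ep\}$ tends to zero with $\ep$. Hence, for small $\ep$, the function $v=\psi+Ch_{E_\ep}\geq1$ satisfies
$$\F(x,D^2v)+\mu v\leq C\chi_{\{k\geq\ep\}}-(\mu'-\mu)+|\mu|CC_0|E_\ep|^{1/N}\leq C\chi_{\{k\geq\ep\}}.$$
Take $\overline w=tv$, with $t\geq1$ and $\ep t^{p-1}\geq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, except for \eqref{formula}]
Lemma \ref{strict} applied to $\phi_\Omega$ gives $\lambda_1^+(\Omega)<\lambda^*(Z)$. Necessity is Proposition \ref{nec}, and uniqueness follows from Proposition \ref{comp}.

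Let $\Omega$ be regular and $\lambda_1^+(\Omega)<\mu<\lambda^*(Z)$. Take a smooth exhaustion $\Omega_j$ of $\Omega$. By Lemma \ref{eig} we may assume $\lambda_1^+(\Omega_1)<\mu$. For small $\ep>0$, the function $\underline w=\ep\phi_{\Omega_1}$, extended by zero, is a subsolution below $\overline w$. By (T5) there is a solution $u_j$ in $\Omega_j$, with zero boundary values, between $\underline w$ and $\overline w$. Extended by zero, it satisfies $\F(x,D^2u_j)+\mu u_j\geq0$ in $\Omega$. By (T3) a subsequence converges locally uniformly to a solution $u\geq\underline w$. It is positive by (T2), and it tends to zero at $\partial\Omega$ by Lemma \ref{bdry}.
\end{proof}

\section{Asymptotic results}

In this section $\Omega$ is regular, $\lambda^*=\lambda^*(Z)$, and $v_\mu=u_\mu/\|u_\mu\|_\infty$. By Proposition \ref{comp}, $u_\mu$ is nondecreasing in $\mu$. Moreover,
\begin{equation}\label{vmu}
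\F(x,D^2v_\mu)+\mu v_\mu=k\|u_\mu\|_\infty^{p-1}v_\mu^p\geq0.
\end{equation}
So, by Lemma \ref{bdry}, $v_\mu(x)\to0$ as $x\to\partial\Omega$, uniformly for bounded $\mu$.

\begin{proof}[Proof of Theorem \ref{T2}]
The decreasing limit of $u_\mu$ is a nonnegative solution for $\mu=\lambda_1^+(\Omega)$, vanishing on $\partial\Omega$. It is zero by (T2) and Proposition \ref{nec}, and the convergence is uniform by Dini's theorem. By \eqref{vmu} and (T3), the family $v_\mu$ is then precompact in $C(\overline\Omega)$. Any limit $v$ solves the eigenvalue equation, vanishes on $\partial\Omega$, and has maximum $1$. Proposition \ref{comp} with $\kappa=0$, applied to $v$ and $\phi_\Omega/2$, shows that $v$ is a multiple of $\phi_\Omega$. Hence $v=\phi_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (2) the definitions give $\lambda^*\leq\lambda_1^+(\Omega_0)$, so $\lambda^*$ is finite in both cases. Let $U=\sup_\mu u_\mu$. This function is lower semicontinuous, and $\Sigma=\{U=+\infty\}$.

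\smallskip\noindent{\bf Step 1:} {\it $\|u_\mu\|_\infty\to\infty$ and $|\Sigma|>0$.}

If the norms were bounded, (T3) and Lemma \ref{bdry} would show that $U$ solves \eqref{P} for $\mu=\lambda^*$, against Proposition \ref{nec}. For $M>0$, (T1) gives
$$\|u_\mu\|_\infty-M\leq C_0\lambda^*\|u_\mu\|_\infty|\{u_\mu>M\}|^{1/N}.$$
Therefore $|\{U>M\}|\geq(C_0\lambda^*)^{-N}$ for all $M$, and $|\Sigma|\geq(C_0\lambda^*)^{-N}$.

\smallskip\noindent{\bf Step 2:} {\it End of the proof of (1).}

The function $w=\min\{u_\mu,M\}$ satisfies $\Mm(D^2w)\leq k_1M^p$. Apply (T2) in $B_{2r}(x_0)\subset\Omega$ and let $\mu\uparrow\lambda^*$. We get
$$M\Big(\frac{|\Sigma\cap B_r(x_0)|}{|B_r|}\Big)^{1/p_0}\leq C\big(U(x_0)+k_1M^pr^2\big).$$
If $\Sigma$ has upper density $\theta>0$ at $x_0$, letting $r\to0$ gives $M\theta^{1/p_0}\leq CU(x_0)$ for every $M$. Hence $x_0\in\Sigma$. The open sets $\{u_\mu>M\}$ increase with $\mu$ and cover $\Sigma$, so the divergence is uniform on compact subsets of $\Sigma$.

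\smallskip\noindent{\bf Step 3:} {\it In case (2), $\lambda^*=\lambda_1^+(\Omega_0)$ and $v_\mu\to\phi_{\Omega_0}\chi_{\Omega_0}$ uniformly.}

Let $\bar v(x)=\limsup_{\mu\uparrow\lambda^*,\,y\to x}v_\mu(y)$. We know that $\bar v=0$ on $\partial\Omega$. By \eqref{KO} and Step 1, $\bar v=0$ in $\Omega\setminus Z$. Fix $x_0\in\Omega\cap\partial\Omega_0$ and set
$$m(r)=\limsup_{\mu\uparrow\lambda^*}\ \sup_{B_r(x_0)}v_\mu,$$
so that $m(r)\downarrow\bar v(x_0)$ as $r\downarrow0$. The function $w=\sup_{B_{2r}(x_0)}v_\mu-v_\mu$ is nonnegative and satisfies $\Mm(D^2w)\leq\lambda^*$ in $B_{2r}(x_0)$. Apply (T2) along a sequence of values of $\mu$ realizing $m(r)$. By Fatou's lemma,
$$m(r)\Big(\frac{|B_r(x_0)\setminus Z|}{|B_r|}\Big)^{1/p_0}\leq C\big(m(2r)-m(r)+\lambda^*r^2\big).$$
The right-hand side tends to zero with $r$, so \eqref{D} gives $\bar v(x_0)=0$.

Thus $\bar v=0$ on $\overline\Omega\setminus\Omega_0$, while (T3) applies in $\Omega_0$, where $k=0$. Every sequence $\mu_n\uparrow\lambda^*$ therefore has a subsequence along which $v_\mu$ converges uniformly in $\overline\Omega$. The limit $v$ vanishes outside $\Omega_0$, has maximum $1$, and solves $\F(x,D^2v)+\lambda^*v=0$ in $\Omega_0$. Since $\lambda^*\leq\lambda_1^+(\Omega_0)$, the function $\phi_{\Omega_0}/2$ is a supersolution of this equation. Proposition \ref{comp} gives $v=\phi_{\Omega_0}$ in $\Omega_0$, and then $\lambda^*=\lambda_1^+(\Omega_0)$.

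\smallskip\noindent{\bf Step 4:} {\it End of the proof of (2).}

By Steps 1 and 3, $\Omega_0\subset\Sigma$. By \eqref{D} and Step 2, $Z\subset\Sigma$. In $\Omega\setminus Z$, \eqref{KO} and (T3) show that $u_\mu\to U$ locally uniformly and that $U$ solves the equation. By lower semicontinuity, $U$ tends to $+\infty$ at each point of $\Omega\cap\partial\Omega_0$. Any positive solution of \eqref{limit} is a supersolution for $\mu<\lambda^*$, so it lies above $u_\mu$ by Proposition \ref{comp}, applied in each component of $\Omega\setminus Z$. Hence $U$ is minimal. If $\Omega_0\subset\subset\Omega$, Lemma \ref{bdry} gives $U=0$ on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of \eqref{formula}]
Let $\mu<\lambda^*$, and take $\mu'>\mu$, $\psi$ and $C$ as in the definition of $\lambda^*$. If $V\supset Z$ is open and $|V\setminus Z|$ is small, then $v=\psi+Ch_{V\setminus Z}$ satisfies $\F(x,D^2v)+\mu v\leq0$ in $V$, as in Lemma \ref{super}. Hence $\lambda_1^+(V)\geq\mu$.

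Conversely, suppose that $\lambda^*<\lambda_1^+(V)$ for some open $V\supset Z$; in particular $V\neq\Omega$. Take $\mu'>\lambda^*$ and $\psi_V>0$ with $\F(x,D^2\psi_V)+\mu'\psi_V\leq0$ in $V$. Let $w$ be as in \eqref{w}, with $\mu=\lambda^*$. For large $t$, the function $\psi=w+t\psi_V\geq1$ satisfies $\F(x,D^2\psi)+\lambda^*\psi\leq0$ in $V$.

Since $\lambda^*$ depends only on $Z$, we may take $k=\chi_{\Omega\setminus Z}$. By Step 1 above and \eqref{KO}, $v_\mu\to0$ locally uniformly in $\Omega\setminus Z$. Hence $\ep_\mu:=\max_{\overline\Omega\setminus V}v_\mu\to0$. Proposition \ref{comp} with $\kappa=0$ gives $v_\mu\leq\ep_\mu\psi$ in each component of $V$; the other alternative would force $v_\mu>\ep_\mu$ on the boundary of the component. So $v_\mu\to0$ locally uniformly in $\Omega$, and then uniformly by Lemma \ref{bdry}. This contradicts $\|v_\mu\|_\infty=1$.
\end{proof}

\section{Uniqueness and nonuniqueness of blow-up solutions}

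We now apply the preceding tools with $G$ in place of $\Omega$. Since $k>0$ a.e., Lemma \ref{super} provides a bounded supersolution $\overline w\geq1$ for every $\mu$. By (T5), there is a solution $U_n\in C(\overline G)$ equal to $n$ on $\Gamma$ and to $0$ on $\partial G\setminus\Gamma$. It is positive by (T2). The sequence $U_n$ increases and is locally bounded by \eqref{KO}. By (T3), and by Lemma \ref{bdry} in a thin collar of $\partial G\setminus\Gamma$, its limit $\underline U$ solves \eqref{B}. By Proposition \ref{comp}, $\underline U$ is the minimal solution.

\subsection{One-dimensional profiles}
Let $a\geq0$ and $0<\delta\leq1$ satisfy $e^{a\delta}\leq2$. Let $g$ be continuous on $[0,\delta)$, with $0<g\leq1$. For $\sigma>0$, let $y_\sigma$ and $Y_\sigma$ solve
$$y''-ay'=g\,y^p,\qquad Y''+aY'=g\,Y^p,$$
with value $0$ and derivative $\sigma$ at $s=0$. They increase with $s$ and with $\sigma$. If $z$ is any of these solutions and $s_1\leq s$, then integration gives
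\begin{equation}\label{int}
\frac12\Big(z'(s_1)+\int_{s_1}^sgz^p\Big)\leq z'(s)\leq2\Big(z'(s_1)+\int_{s_1}^sgz^p\Big).
\end{equation}
In particular $z'\geq\sigma/2$ and $z\leq2z'$. Moreover, if $z$ exists on $[0,s_2]$ and $s_1<s_2$, then
\begin{equation}\label{KO1}
z(s_1)\leq C_p\Big(\int_{s_1}^{s_2}g\Big)^{-2/(p-1)}.
\end{equation}
To see this, use the variable $\tau=\int_{s_1}^sg$. Since $g\leq1$, \eqref{int} gives $dz/d\tau\geq\frac12\int_0^\tau z^p\,d\tau$. So $z$ lies above the solution of $\ddot\zeta=\zeta^p/2$, $\zeta(0)=z(s_1)$, $\dot\zeta(0)=0$, which blows up at $\tau=c_pz(s_1)^{-(p-1)/2}$.

For small $\sigma$ both solutions are bounded on $[0,\delta)$. For large $\sigma$ they blow up before $\delta$, by \eqref{KO1}. Set
$$\sigma_-=\sup\{\sigma: y_\sigma\mbox{ is bounded on }[0,\delta)\},\qquad
\sigma_+=\sup\{\sigma: Y_\sigma\mbox{ exists on }[0,\delta)\},$$
and let $y=y_{\sigma_-}$, $Y=Y_{\sigma_+}$. By \eqref{KO1}, both exist on $[0,\delta)$. The function $y$ is unbounded, because $g$ is bounded and so boundedness of $y_\sigma$ is an open condition on $\sigma$. For $\sigma>\sigma_+$, $Y_\sigma$ blows up at some $s_\sigma<\delta$. As $\sigma\downarrow\sigma_+$, we have $s_\sigma\to\delta$ and $Y_\sigma\to Y$ locally uniformly.

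\begin{lemma}\label{key}
There is $C$ such that $Y\leq Cy$ on $[\delta/2,\delta)$.
\end{lemma}
\begin{proof}
Suppose not. We construct points $s_n$ at which $\log(Y/y)$ grows at least like $p^n$, while $\log Y$ grows at most like $q^n$, where $q=(p+1)/2<p$.

Call $s\in[\delta/2,\delta)$ \emph{$L$-good} if $Y(s)\geq Ly(s)$ and $Y'(s)\geq Ly'(s)$. For large $L_0$, the first point $s_0>\delta/2$ where $Y/y=L_0$ is $L_0$-good, because $(Y/y)'\geq0$ there. Define $L_{n+1}=4^{-p-2}L_n^p$. If $L_0$ is large enough, then $L_n$ increases and $\log L_n\geq p^n$.

\smallskip\noindent{\bf Step 1:} {\it From an $L_n$-good point $s_n$ we obtain an $L_{n+1}$-good point $s_{n+1}$.}

Write $L=L_n$ and $I(s)=\int_{s_n}^sgy^p$. Note that $(L/4)^p\geq L$. As long as $Y\geq\frac L4y$ on $[s_n,s]$, \eqref{int} gives
\begin{equation}\label{good}
Y'(s)\geq\tfrac12\big(Ly'(s_n)+(L/4)^pI(s)\big)\geq\tfrac L4y'(s).
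\end{equation}
So $Y-\frac L4y$, which is positive at $s_n$, cannot decrease. Hence \eqref{good} holds on all of $[s_n,\delta)$.

Since $y$ is unbounded, so is $I$. We can therefore define $s_n<r_n<s_{n+1}<\delta$ by
$$I(r_n)=y'(s_n),\qquad y(s_{n+1})=2y(r_n).$$
For $s\geq r_n$, \eqref{int} gives $y'\leq4I$, and then \eqref{good} gives $Y'\geq\frac18(L/4)^py'=2L_{n+1}y'$. Integrating over $[r_n,s_{n+1}]$, we get $Y(s_{n+1})\geq L_{n+1}y(s_{n+1})$. So $s_{n+1}$ is $L_{n+1}$-good.

\smallskip\noindent{\bf Step 2:} {\it $\log Y(s_n)\leq Cq^n$.}

Since $g\leq1$, we have $(e^{-2as}y'^2)'\leq2y^py'$. Hence $y'\leq C(1+y)^q$. By \eqref{int},
$$y(s_{n+1})=2y(r_n)\leq4y'(r_n)\leq16y'(s_n)\leq C(1+y(s_n))^q.$$
It follows that $\log(1+y(s_n))\leq Cq^n$. Next,
$$\frac{\sigma_-}2\leq y'(s_n)=I(r_n)\leq y(s_{n+1})^p\int_{s_n}^{r_n}g.$$
Applying \eqref{KO1} to $Y$ gives $Y(s_n)\leq Cy(s_{n+1})^{2p/(p-1)}$, which proves Step 2.

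\smallskip
Since $Y(s_n)\geq L_ny(\delta/2)$, we conclude that $p^n\leq Cq^n$ for all $n$. This is impossible.
\end{proof}

\subsection{Uniqueness}
We first show that any two solutions are comparable. For linear operators one could then finish with a convexity argument of Marcus and V\'eron \cite{MV}; see also the iteration in \cite{DKS}. Since $\F$ is neither convex nor concave, we use instead the fact that the profile is an increasing limit of bounded subsolutions for $\Mm$.

\begin{proof}[Proof of Theorem \ref{T4}]
{\bf Step 1:} {\it All solutions are comparable near $\Gamma$.}

Fix a component of $\Gamma$ and a collar $T=\{0<d<\delta\}$ of it, in which \eqref{U} holds, $d$ is $C^2$, and $\|D^2d\|\leq H$. Since $k$ is bounded, we may assume $f\leq1$ on $(0,\delta]$. Set $a=(N\Lambda H+2|\mu|)/\lambda$, reduce $\delta$ so that $\delta\leq1$ and $e^{a\delta}\leq2$, and let $g(s)=f(\delta-s)$.

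For a function $z(s)$, write $\hat z(x)=z(\delta-d(x))$. Then $D^2\hat z=z''Dd\otimes Dd-z'D^2d$. Using the differential equations and $z\leq2z'$, we obtain
\begin{equation}\label{bar}
\Mm(D^2\hat y_\sigma)\geq\lambda f(d)\hat y_\sigma^p+|\mu|\hat y_\sigma,\qquad
\Mp(D^2\hat Y_\sigma)\leq\Lambda f(d)\hat Y_\sigma^p-|\mu|\hat Y_\sigma.
\end{equation}

Let $U$ solve \eqref{B}. By \eqref{U} and \eqref{bar}, there is $c>0$ such that, for every $\sigma<\sigma_-$, the function $c\hat y_\sigma$ is a bounded subsolution in $T$ vanishing on $\{d=\delta\}$. By Proposition \ref{comp}, it lies below $U$. Let $\sigma\uparrow\sigma_-$ to get $U\geq c\hat y$ in $T$.

Next choose $A$ so large that the functions $A\hat Y_\sigma$ are supersolutions and $AY(\delta/2)\geq U$ on $\{d=\delta/2\}$. For $\sigma>\sigma_+$ close to $\sigma_+$, Proposition \ref{comp} gives $U\leq A\hat Y_\sigma$ in $\{\delta-s_\sigma<d<\delta/2\}$. Let $\sigma\downarrow\sigma_+$ and use Lemma \ref{key}. Altogether,
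\begin{equation}\label{two}
U\geq c\,\hat y\ \mbox{ in }T,\qquad U\leq C\hat y\ \mbox{ in }T\cap\{d<\delta/2\}.
\end{equation}

\smallskip\noindent{\bf Step 2:} {\it Any two solutions $U$, $V$ coincide.}

By \eqref{two}, $t^*=\limsup_{d\to0}V/U$ is finite. By Proposition \ref{comp}, $V\leq tU$ in $G$ for every $t>\max\{t^*,1\}$. By symmetry, it is enough to prove that $t^*\leq1$.

Suppose that $t^*>1$, and work in the collar $T$ of any component of $\Gamma$. Choose $\eta\in(0,t^*-1)$ such that $(t-\eta)^p\geq t$ for all $t\geq t^*$. By \eqref{two}, there is $\ep>0$ with $\ep\hat y\leq\eta U$ in $T$. For $t>t^*$ and $\sigma<\sigma_-$, set
$$w=\ep\hat y_\sigma+V-tU.$$
Then $w\leq0$ on $\{d=\delta\}$, and $w\to-\infty$ as $d\to0$. In $\{w>0\}$ we have $V>(t-\eta)U$ and $0\leq tU-V<\ep\hat y_\sigma$. There, Lemma \ref{diff} and \eqref{bar} give
$$\Mp(D^2w)\geq|\mu|\ep\hat y_\sigma+\mu(tU-V)+k(V^p-tU^p)\geq0.$$
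Hence $w\leq0$ in $T$ by (T1). Let $\sigma\uparrow\sigma_-$ and $t\downarrow t^*$. By \eqref{two},
$$V\leq t^*U-\ep\hat y\leq(t^*-\ep/C)U\quad\mbox{in }T\cap\{d<\delta/2\}.$$
Since $\Gamma$ has finitely many components, this contradicts the definition of $t^*$.
\end{proof}

\subsection{Nonuniqueness}
We make $k$ very small in a cone with vertex on $\Gamma$. The minimal solution in this cone is controlled by its values on the sides, where $k$ is larger. Other solutions carry a stronger singularity at the vertex.

\begin{proof}[Proof of Theorem \ref{T5}]
Choose coordinates $x=(x',x_N)$ such that $0\in\Gamma$ and $e_N$ is the inner normal at $0$. Set $\C_\theta=\{|x'|<\theta x_N\}$ and $\beta=(\gamma+2)/(p-1)$.

\smallskip\noindent{\bf Step 1:} {\it There are $0<\theta_1<\theta_2$, $\alpha>\beta$, $c_0>0$, and functions $W$, $S$, homogeneous of degrees $-\beta$, $-\alpha$, with the following properties. The function $W$ is positive on $\overline{\C_{\theta_2}}\setminus\{0\}$. The function $S$ is continuous away from $0$, positive in $\C_{\theta_1}$ and zero elsewhere. Moreover,}
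$$\Mp(D^2W)\leq-c_0|x|^{-2}W\ \mbox{ in }\C_{\theta_2},\qquad\Mm(D^2S)\geq c_0|x|^{-2}S\ \mbox{ in }\C_{\theta_1}.$$

For $\theta\leq1$, let $W=x_N^{-\beta}\big(2-|x'|^2/(\theta x_N)^2\big)$. Then $D^2_{x'}W=-2\theta^{-2}x_N^{-\beta-2}I_{N-1}$. In $\C_\theta$, the other second derivatives are bounded by $C\theta^{-1}x_N^{-\beta-2}$. Hence
$$\Mp(D^2W)\leq(-2\lambda\theta^{-2}+C\theta^{-1})x_N^{-\beta-2},$$
and any small $\theta=\theta_2$ will do.

Let $\theta_1=\theta_2/2$ and $m>\Lambda/\lambda$. In $\C_{\theta_1}$ set $h=1-|x'|^2/(\theta_1x_N)^2$ and $S=|x|^{-\alpha}h^m$. With $\xi=-\alpha x/|x|^2+mDh/h$, we have
$$\frac{D^2S}S=\xi\otimes\xi-\alpha D^2\log|x|+m\frac{D^2h}h-m\frac{Dh\otimes Dh}{h^2}.$$
Since $x\cdot Dh=0$, on the unit sphere this gives
$$\frac{\Mm(D^2S)}S\geq\lambda\alpha^2-N\Lambda\alpha+m(\lambda m-\Lambda)\frac{|Dh|^2}{h^2}-\frac{Cm}h.$$
The sum of the last two terms is bounded below, because $Dh\neq0$ where $h=0$. So any large $\alpha$ will do.

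Suppose now that $\F=\Delta$ and $\gamma>(p-1)(N-1)-2$, that is, $\beta>N-1$. We take $\lambda=\Lambda=1$ and show that any $\alpha>\beta$ is allowed. Let $\nu(\theta)$ and $\varphi_\theta$ be the first Dirichlet eigenvalue and eigenfunction of the spherical cap cut out by $\C_\theta$. Then
$$\Delta(|x|^{-\tau}\varphi_\theta)=\big(\tau(\tau+2-N)-\nu(\theta)\big)|x|^{-\tau-2}\varphi_\theta.$$
The function $\nu$ decreases continuously from $+\infty$ to $N-1$, and $\beta(\beta+2-N)>N-1$. So there are $\theta_1<\theta_2<\theta_3$ with
$$\beta(\beta+2-N)<\nu(\theta_3)<\nu(\theta_1)<\alpha(\alpha+2-N).$$
Take $W=|x|^{-\beta}\varphi_{\theta_3}$ and $S=|x|^{-\alpha}\varphi_{\theta_1}$.

\smallskip\noindent{\bf Step 2:} {\it The weight.}

Fix $\gamma'>\alpha(p-1)-2$; note that $\gamma'>\gamma$. In the Laplacian case just considered, any $\gamma'>\gamma$ is obtained by taking $\alpha$ close to $\beta$. Let $0\leq\zeta\leq1$ be smooth away from $0$ and homogeneous of degree zero, with $\zeta=0$ in $\C_{\theta_1}$ and $\zeta=1$ outside $\C_{(\theta_1+\theta_2)/2}$. With $\tilde d=\min\{d,1\}$, define
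$$k=\zeta\,\tilde d^{\,\gamma}+(1-\zeta)\,\tilde d^{\,\gamma'}.$$
This function has the required bounds. It is H\"older continuous, because $d\leq|x|$ and $|D\zeta|\leq C/|x|$.

Choose $r_0$ so small that $\C_{2\theta_2}\cap B_{2r_0}\subset G$, that $d\geq c|x|$ in this set, and that
\begin{equation}\label{r0}
|\mu|+kS^{p-1}\leq c_0|x|^{-2}\quad\mbox{in }G\cap B_{r_0}.
\end{equation}
This is possible because $kS^{p-1}\leq C|x|^{\gamma'-\alpha(p-1)}$ and $\gamma'-\alpha(p-1)>-2$.

\smallskip\noindent{\bf Step 3:} {\it $\underline U\leq C|x|^{-\beta}$ in $Q=\C_{\theta_2}\cap B_{r_0}$.}

Each point $x\neq0$ of the lateral boundary of $Q$ is the centre of a ball of radius $c|x|$ in which $k\geq c|x|^\gamma$. By \eqref{KO}, $U_n(x)\leq C|x|^{-\beta}$, with $C$ independent of $n$. On the spherical part of $\partial Q$, we have $U_n\leq\underline U\leq C$. So $U_n\leq AW$ on $\partial Q\setminus\{0\}$, with $A$ independent of $n$. By \eqref{r0}, $AW$ is a supersolution in $Q$. It tends to $+\infty$ at the vertex, while $U_n$ is bounded. Proposition \ref{comp} gives $U_n\leq AW$ in $Q$, and we let $n\to\infty$.

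\smallskip\noindent{\bf Step 4:} {\it Larger solutions.}

Let $\underline S=(S-\max_{|x|=r_0}S)^+$. This function is positive only in $\C_{\theta_1}\cap B_{r_0}$. Where it is positive, \eqref{r0} gives
$$\F(x,D^2\underline S)+\mu\underline S\geq(c_0|x|^{-2}-|\mu|)S\geq kS^p\geq k\underline S^p.$$
Hence $\underline S$ is a subsolution in $G$. Since $\alpha>\beta$, Step 3 provides a point $x_0$ on the axis of the cone with $\underline S(x_0)>\underline U(x_0)$.

For large $j$, let $G_j=\{x\in G:d>1/j\}$. For $s\in[0,1]$, the function $\max\{\underline U,s\underline S\}$ is a bounded subsolution in $G_j$. By (T5), with a multiple of $\overline w$ as supersolution, there is a solution $V_{j,s}$ in $G_j$ that lies above this function and has the same boundary values. By Proposition \ref{comp}, $V_{j,0}=\underline U$.

The map $s\mapsto V_{j,s}(x_0)$ is continuous. Indeed, let $t>1$. For $s'$ close to $s$, the boundary data for $s$ and $s'$ are within a factor $t$ of each other, since $\underline U>0$ on $\{d=1/j\}$. By Proposition \ref{comp}, the same holds for the solutions.

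Now fix any $\ell\in[\underline U(x_0),\underline S(x_0)]$. Since $V_{j,1}(x_0)\geq\underline S(x_0)$, we can choose $s_j$ with $V_{j,s_j}(x_0)=\ell$. By \eqref{KO}, (T3) and Lemma \ref{bdry}, a subsequence of $V_{j,s_j}$ converges to a solution $V\geq\underline U$ of the equation in $G$ that vanishes on $\partial G\setminus\Gamma$. Thus $V$ solves \eqref{B} and $V(x_0)=\ell$. Different values of $\ell$ give different solutions.
\end{proof}

\end{document}
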